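\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diam}{\operatorname{diam}}

\title{A Bonnet--Myers Theorem for Manifolds with Convex Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a complete Riemannian $n$-manifold with $\Ric\geq(n-1)\kappa$, whose boundary has principal curvatures at least $\lambda>0$ and normalized mean curvature at least $h\geq\lambda$, is compact with diameter at most $\pi/\sqrt{\kappa+\lambda h}$ as soon as $\kappa+\lambda h>0$. For all such $\kappa$, $\lambda$, $h$, this is the best bound independent of the dimension. Compactness fails in high dimensions whenever $\kappa+\lambda h<0$.
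\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 53C20; 53C21; 53C22

\section{Introduction}

A strictly convex boundary often plays the same role as a positive lower bound on the Ricci curvature. This article is concerned with the form that the Bonnet--Myers theorem takes under that analogy. We begin with what is known for the spectrum. Let $(M^n,g)$ be a compact Riemannian manifold with nonnegative Ricci curvature, and denote by $S$ the shape operator of its boundary and by $H=\frac{1}{n-1}\operatorname{tr}S$ the mean curvature. When $H>0$, Miao and Wang \cite{MW} deduced from the Reilly formula that
\[
\int_{\partial M}\langle S\nabla f,\nabla f\rangle\,{\rm d}\mu_g\leq\int_{\partial M}\frac{(\Delta^{\partial M}f)^2}{(n-1)H}\,{\rm d}\mu_g
\]
for every smooth function $f$ on $\partial M$. Hence, if $S\geq\lambda>0$ and $H\geq h$, the first nonzero eigenvalue of the boundary satisfies
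\begin{equation}\label{eq:Lich}
\lambda_1(\partial M)\geq(n-1)\lambda h .
\end{equation}
This estimate goes back to Xia \cite{Xia} for $h=\lambda$, and it was extended to differential forms by Raulot and Savo \cite{RS}. It is a Lichnerowicz inequality in which the product $\lambda h$ stands for the curvature.

The same product appears in the Gauss equation. If the \emph{sectional} curvature of $M$ is at least $\kappa$, then $\Ric^{\partial M}\geq(n-2)(\kappa+\lambda h)$. For $n\geq3$ and $\kappa+\lambda h>0$, the theorem of Myers \cite{Myers} then bounds the diameter of $\partial M$ by $\pi/\sqrt{\kappa+\lambda h}$. A lower bound on the Ricci curvature of $M$ gives no pointwise lower bound on that of $\partial M$, so this argument is not available in the setting of \eqref{eq:Lich}. Kasue \cite{Kasue} and Li \cite{Li} showed that the distance to the boundary is bounded, but this leaves the size of $M$ along the boundary uncontrolled.

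This led Li \cite[Conjecture 1.3]{Li} to conjecture that a complete manifold with $\Ric\geq0$ and $S\geq\lambda>0$ is compact. For nonnegative sectional curvature, such a manifold lies in a ball of radius $1/\lambda$, see Ge and Li \cite{GeLi}. The conjecture was recently proved by Yan and Zhu \cite{YZ}, who derive a contradiction from the behaviour of harmonic functions at infinity. Fujitani \cite{Fuj} then gave another proof, which relies on volume comparison and produces an explicit bound on the diameter. To our knowledge, these works leave open the optimal form of that bound and the part taken in it by the mean curvature. For a negative lower Ricci bound, they leave open compactness itself.

Here we answer these questions as far as estimates independent of the dimension are concerned. Our assumptions are
\begin{equation}\label{eq:hyp}
\Ric\geq(n-1)\kappa\ \text{ on }M,\qquad S\geq\lambda\ \text{ and }\ H\geq h\ \text{ along }\partial M,
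\end{equation}
with $\kappa\in\mathbb R$ and $0<\lambda\leq h$. If $M$ is complete and $\kappa+\lambda h>0$, we show that
\begin{equation}\label{eq:intro}
\diam(M,g)\leq\frac{\pi}{\sqrt{\kappa+\lambda h}},
\end{equation}
see Theorem \ref{t:main}. For $\kappa=0$ and $h=\lambda$, this gives Li's conjecture with the bound $\pi/\lambda$. For $\kappa=-1$, it gives compactness in every dimension as soon as $\lambda h>1$, a condition which allows some principal curvatures to be much smaller than those of a horosphere. For each triple $(\kappa,\lambda,h)$, the right-hand side of \eqref{eq:intro} is approached by explicit examples as $n\to\infty$, and there are noncompact examples whenever $\kappa+\lambda h<0$, see Theorem \ref{t:sharp}. We do not determine the best constant in a fixed dimension. We do show that, in contrast with the case of sectional curvature, the Euclidean ball is not extremal in any dimension $n\geq3$, see Theorem \ref{t:ball}.

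The proof starts from a function of the distance to a point and modifies it in many small steps. Each step adds a small multiple of a function of the distance to the boundary, and then restores a gradient bound by an inf-convolution. Upper bounds on the Laplacian are understood in the barrier sense of Calabi \cite{Calabi}. That such bounds pass through inf-convolutions under a lower Ricci bound is a known principle, see for instance Mondino and Semola \cite{MS}. It breaks down when the infimum is attained on the boundary, and the main point is to show that convexity rules this out.

Section \ref{s:prelim} collects the notation and two comparison lemmas. Inequality \eqref{eq:intro} is proved in Section \ref{s:main}, and the examples are given in Section \ref{s:sharp}.

\section{Preliminaries and notations}\label{s:prelim}

Throughout, $(M^n,g)$ is a connected Riemannian manifold of dimension $n\geq2$ with smooth nonempty boundary. It is assumed to be complete for its distance $d$, so that closed bounded sets are compact. We write $\nu$ for the inward unit normal, $S=-\nabla\nu$ and $H=\frac1{n-1}\operatorname{tr}S$; the Euclidean unit ball has $S=\operatorname{Id}$. The Laplacian is $\Delta=\operatorname{tr}\nabla^2$. In this section and the next, \eqref{eq:hyp} is in force.

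Since $\partial M$ is strictly convex, any two points of $M$ are joined by a shortest path, and every shortest path is a smooth geodesic which meets $\partial M$ at most at its ends, see \cite{Bishop,BCGS}. In particular, close to a point $y$, the function $d(y,\cdot)$ agrees with the distance in a smooth extension of $M$ and is smooth away from $y$.

An \emph{upper barrier} for a function $v$ at $x$ is a smooth function $u$ on a neighbourhood of $x$ in $M$ such that $u\geq v$ and $u(x)=v(x)$. If $v$ is $1$-Lipschitz, moving from $x$ in the direction $-\nabla u$ shows that
\begin{equation}\label{eq:lip}
|\nabla u(x)|\leq1\qquad\text{if }x\notin\partial M,\text{ or if }x\in\partial M\text{ and }\langle\nabla u,\nu\rangle<0 .
\end{equation}

\begin{Lemma}\label{l:barrier}
Let $v$ be a $1$-Lipschitz function on $M$, and let $\sigma\colon[0,\ell]\to M$, $\ell>0$, be a unit speed geodesic from $y$ to $x$ such that $v(x)=v(y)+\ell$.
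\begin{enumerate}\itemsep=0pt
\item[{\rm(i)}] At $x$, the function $v$ has an upper barrier with gradient $\dot\sigma(\ell)$.
\item[{\rm(ii)}] Every upper barrier $u$ for $v$ at $y$ satisfies $\langle\nabla u,\dot\sigma(0)\rangle\geq1$. If $y\notin\partial M$, then $\nabla u(y)=\dot\sigma(0)$.
\item[{\rm(iii)}] Assume $x,y\notin\partial M$, and let $f>0$ solve $f''+\kappa f=0$ on $[0,\ell]$. If $v$ has an upper barrier $u$ at $y$ with $\Delta u(y)<(n-1)f'(0)/f(0)$, then it has an upper barrier $\tilde u$ at $x$ with $\nabla\tilde u(x)=\dot\sigma(\ell)$ and $\Delta\tilde u(x)<(n-1)f'(\ell)/f(\ell)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $v(\sigma(s))=v(y)+s$ for all $s$. For (i), take $v(\sigma(s))+d(\sigma(s),\cdot)$ with $s<\ell$ close to $\ell$. Assertion (ii) follows from $u(\sigma(s))\geq u(y)+s$ and \eqref{eq:lip}. When $y\notin\partial M$, the same inequality also gives $\nabla^2u(\dot\sigma(0),\dot\sigma(0))\geq0$.

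For (iii), write $X\in T_xM$ as $X^\perp+a\dot\sigma(\ell)$ with $X^\perp\perp\dot\sigma(\ell)$, and extend $X^\perp$ to a parallel field along $\sigma$. For small $X$, set
\[
\sigma_X(s)=\exp_{\sigma(s)}\Bigl(\frac{f(s)}{f(\ell)}X^\perp+\frac{as}{\ell}\dot\sigma(s)\Bigr),\qquad
\tilde u(\exp_xX)=u(\sigma_X(0))+\operatorname{Length}(\sigma_X).
\]
Then $\tilde u$ is an upper barrier for $v$ at $x$. It has gradient $\dot\sigma(\ell)$ and is affine along $\sigma$. Summing the second variation of length over an orthonormal basis of $\dot\sigma^\perp$, we get
\begin{align*}
f(\ell)^2\Delta\tilde u(x)&\leq f(0)^2\Delta u(y)+\int_0^\ell\bigl((n-1)f'^2-\Ric(\dot\sigma,\dot\sigma)f^2\bigr)\,{\rm d}s\\
&<(n-1)\Bigl(f(0)f'(0)+\int_0^\ell(ff')'\,{\rm d}s\Bigr)=(n-1)f(\ell)f'(\ell).\qedhere
\end{align*}
\end{proof}

Let $\rho=d(\cdot,\partial M)$. For $\mu>0$ with $\kappa+\mu^2>0$, let $\phi_\mu$ be the solution of
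\[
\phi''+\kappa\phi=-\mu,\qquad\phi(0)=0,\qquad\phi'(0)=1 .
\]
The first positive zero $R_\mu$ of $\phi_\mu'$ is the radius of the geodesic sphere of mean curvature $\mu$ in the space form of curvature $\kappa$. It is strictly decreasing in $\mu$. Kasue's inradius estimate \cite[Theorem A]{Kasue} states that $\rho\leq R_h$ on $M$ when $\kappa+h^2>0$.

\begin{Lemma}\label{l:V}
Let $0<c<\mu<h$ with $\kappa+c^2>0$. Put $\beta=c/\mu$ and $V=\beta\,\phi_\mu(\rho)$.
\begin{enumerate}\itemsep=0pt
\item[{\rm(i)}] At every interior point, $0<cV<1$ and $V$ has an upper barrier $\psi$ with $\Delta\psi+n(\kappa\psi+c)<0$.
\item[{\rm(ii)}] The function $V$ is smooth near $\partial M$. Along $\partial M$ one has $V=0$, $\nabla V=\beta\nu$ and $\nabla^2V\leq-\beta\min(\lambda,\mu)\,g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\phi=\phi_\mu$. As $\rho\leq R_h<R_\mu$, we have $\phi'>0$ on the range of $\rho$. The first integral $(1-\mu\phi)^2=\phi'^2+(\kappa+\mu^2)\phi^2$ shows that $\mu\phi<1$, whence $0<cV=\beta^2\mu\phi(\rho)<1$ in the interior.

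Consider a shortest geodesic from $\partial M$ to an interior point $x$. At its foot, $\Delta\rho=-(n-1)H<-(n-1)\mu$. So $\Delta\rho<(n-1)\phi''(\rho)/\phi'(\rho)$ at nearby points of the geodesic. By Lemma \ref{l:barrier}(iii) with $f=\phi'$, the function $\rho$ has an upper barrier $u$ at $x$ with unit gradient which satisfies the same inequality. Thus $\Delta(\phi\circ u)<n\phi''=-n(\kappa\phi+\mu)$ at $x$, which proves (i). For (ii), note that along $\partial M$ the Hessian of $V$ is the direct sum of $-\beta S$ on $T\partial M$ and $-\beta\mu$ on $\mathbb R\nu$.
\end{proof}

\section{A diameter estimate for manifolds with convex boundary}\label{s:main}

We now state and prove the main result.

\begin{Theorem}\label{t:main}
Let $(M^n,g)$, $n\geq2$, be a complete connected Riemannian manifold with smooth nonempty boundary. Assume that $\Ric\geq(n-1)\kappa$ on $M$ and that $S\geq\lambda$, $H\geq h$ along $\partial M$, where $0<\lambda\leq h$ and $\kappa+\lambda h>0$. Then
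\begin{equation}\label{eq:main}
\diam(M,g)\leq\frac{\pi}{\sqrt{\kappa+\lambda h}} .
\end{equation}
In particular, $M$ is compact and has finite fundamental group.
\end{Theorem}

The construction below is modelled on the Euclidean unit ball. There $V=\frac12(1-|x|^2)$ and, for a unit vector $o$, the functions $z=-\langle x,o\rangle+tV$ satisfy $\Delta z=-nt$ and $|\nabla z|^2=1+t^2-2tz$. As $t$ runs from $-1$ to $0$, they deform $\frac12|x-o|^2-1$ into a linear function.

\begin{proof}
Choose $\mu\in(0,h)$ and $c>0$ such that
\[
c^2<\mu\min(\lambda,\mu),\qquad\kappa+c^2>0,
\]
and put $\omega=\sqrt{\kappa+c^2}$. Since $c^2$ can be taken arbitrarily close to $\lambda h$, inequality \eqref{eq:main} will follow if we show that $d(p,p')<\pi/\omega$ for any two interior points $p$, $p'$. Fix a compact path $\Gamma$ joining them in the interior of $M$, and let $\beta$, $V$ be as in Lemma \ref{l:V}.

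\medskip
\noindent\emph{Step 1: the comparison functions.}
For $t\in[-c,0]$, let
\[
Q_t(z)=\omega^2(1-z^2)+(cz-t)^2=\omega^2+t^2-2ctz-\kappa z^2 .
\]
This is positive for $z\in[-1,1]$, except for a simple zero at $z=-1$ when $t=-c$. Define an increasing homeomorphism $U_t\colon[-1,\infty)\to[0,\infty)$ by $U_t(z)=\int_{-1}^zQ_t^{-1/2}$ for $z\leq1$ and $U_t(z)=U_t(1)+z-1$ for $z\geq1$.

Let $N$ be a large integer, $\delta=c/N$ and $t_j=-c+j\delta$. Given a pole $o\in\Gamma$, define functions $v_j$ and $Z_j=U_{t_j}^{-1}\circ v_j$, $0\leq j\leq N$, by
\begin{equation}\label{eq:def}
v_0=d(o,\cdot),\qquad v_j(x)=\min_{y\in M}\bigl\{U_{t_j}\bigl(Z_{j-1}(y)+\delta V(y)\bigr)+d(y,x)\bigr\}.
\end{equation}
The minimum may be taken over a compact ball, locally uniformly in $(o,x)$. Hence it is attained and $Z_j(x)$ is continuous in $(o,x)$. Each $v_j$ is $1$-Lipschitz, and the choice $y=x$ gives
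\begin{equation}\label{eq:upper}
Z_j\leq Z_{j-1}+\delta V .
\end{equation}
Let $w=-\cos\bigl(\min\{\omega\,d(o,\cdot),\pi\}\bigr)$. Because $Q_t(z)\geq\omega^2(1-z^2)$, the function $U_t\circ w$ is $1$-Lipschitz for every $t$, and it vanishes at $o$. As $V\geq0$, induction on $j$ yields
\begin{equation}\label{eq:lower}
Z_j\geq-\cos\bigl(\min\{\omega\,d(o,\cdot),\pi\}\bigr).
\end{equation}
It follows that $Z_j>-1$ away from $o$. For $j\geq1$ this also holds at $o$, by \eqref{eq:def} and $V(o)>0$.

We call \emph{arc of index $i$} a unit speed geodesic $\sigma\colon[0,\ell]\to M$, $\ell>0$, from a point $y$ to a point $x$ such that $v_i(x)=v_i(y)+\ell$, $Z_i(x)<1$, and
\[
y=o\quad\text{if }i=0,\qquad Z_i(y)=Z_{i-1}(y)+\delta V(y)\quad\text{if }i\geq1 .
\]
Along such an arc, the functions $z=Z_i\circ\sigma$ and $f=\sqrt{Q_{t_i}(z)}$ satisfy
\begin{equation}\label{eq:ode}
z'=f,\qquad f'=-(\kappa z+ct_i),\qquad f''+\kappa f=0 .
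\end{equation}

Suppose that $x\neq o$ and $Z_j(x)<1$. Let $i=i(x,j)$ be the largest index in $\{1,\dots,j\}$ for which \eqref{eq:upper} is strict at $x$, and $i=0$ if there is none. Then
\begin{equation}\label{eq:frozen}
Z_k\leq Z_i+(t_k-t_i)V\quad\text{with equality at }x,\qquad i\leq k\leq j .
\end{equation}
Moreover, some arc of index $i$ ends at $x$. This is clear if $i=0$. If $i\geq1$, a minimizing point $y$ for $v_i(x)$ is different from $x$, and
\[
v_i(x)=U_{t_i}\bigl(Z_{i-1}(y)+\delta V(y)\bigr)+d(y,x)\geq v_i(y)+d(y,x)\geq v_i(x).
\]
So any shortest geodesic from $y$ to $x$ is such an arc.

\medskip
\noindent\emph{Step 2: arcs near the boundary.}
Let $K$ be the compact set of boundary points at distance at most $\pi/\omega$ from $\Gamma$. By \eqref{eq:lower}, it contains every boundary point at which some $Z_j$ is less than $1$. Near $\partial M$, put
\[
m=1-2cV-\kappa V^2-|\nabla V|^2,
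\]
so that $m=1-\beta^2$ on $\partial M$. Since $\beta c=c^2/\mu<\min(\lambda,\mu)$, there is $b\in(\beta^2,1)$ with $bc<\beta\min(\lambda,\mu)$. By Lemma \ref{l:V}(ii), we can choose $r,\eta>0$ such that, on the closed $r$-neighbourhood $\mathcal C$ of $K$, the function $V$ is smooth and
\begin{equation}\label{eq:collar}
|\nabla V|^2\leq b,\quad m\geq1-b,\quad\nabla^2V\leq-(bc+\eta)g,\quad\kappa V\leq\eta,\quad d(\cdot,\Gamma)\geq r .
\end{equation}
The last condition and \eqref{eq:lower} keep $Z_j$ away from $-1$ on $\mathcal C$. Therefore $0<f_0\leq f\leq f_1$ along every part of an arc that lies in $\mathcal C$. The constants $b$, $r$, $\eta$, $f_0$, $f_1$, and those denoted by $C$ below, depend neither on $N$ nor on $o$.

A \emph{state} at $x\in\mathcal C$ is a triple $(t,z,\xi)$ with $t\in[-c,0]$, $z\in\mathbb R$ and $\xi\in T_xM$. To it we attach the numbers
\[
A=\langle\xi,\nabla V\rangle,\qquad D=t(1-cV)-(c+\kappa V)z-A,\qquad G=Q_t(z)-|\xi|^2 .
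\]
An arc of index $i$ carries the states $(t_i,z,f\dot\sigma)$, for which $G=0$ and $A=f\,(V\circ\sigma)'$. From \eqref{eq:ode} and \eqref{eq:collar} we obtain
\begin{equation}\label{eq:along}
A'=\frac{f'}{f}A+f\,\nabla^2V(\dot\sigma,\dot\sigma),\qquad
D'=-f\bigl(\nabla^2V(\dot\sigma,\dot\sigma)+c+\kappa V\bigr)\geq-c(1-b)f .
\end{equation}
At a fixed point, replacing $(t,z,\xi)$ by $(t+\Lambda,\,z+\Lambda V,\,\xi+\Lambda\nabla V)$ has the effect
\begin{equation}\label{eq:shift}
A\mapsto A+\Lambda|\nabla V|^2,\qquad D\mapsto D+\Lambda m,\qquad G\mapsto G+2\Lambda D+\Lambda^2m .
\end{equation}

Now let $x\in\mathcal C$ with $Z_j(x)<1$, and choose an arc $\sigma$ of index $i=i(x,j)$ ending at $x$. By Lemma \ref{l:barrier}(i) and \eqref{eq:frozen}, for $i\leq k\leq j$ the function $Z_k$ has an upper barrier at $x$ with gradient
\[
\xi_k=f(\ell)\dot\sigma(\ell)+(t_k-t_i)\nabla V .
\]
Denote by $A_k$, $D_k$, $G_k$ the numbers attached to $(t_k,Z_k(x),\xi_k)$. With $\Lambda=t_j-t_i$, formula \eqref{eq:shift} reads
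\begin{equation}\label{eq:GD}
D_j=D_i+\Lambda m,\qquad G_j=\Lambda(2D_i+\Lambda m).
\end{equation}
Suppose that $i<j$, and that $x\notin\partial M$ or $A_{i+1}<0$. Then \eqref{eq:lip}, applied to $v_{i+1}$, gives $G_{i+1}\geq0$, that is,
\begin{equation}\label{eq:Dlow}
2D_i\geq-\delta m .
\end{equation}
We draw two consequences.

\smallskip
(a) \emph{Let an arc of index $j\geq1$ start at an interior point $x\in\mathcal C$. Then an arc of index $j-1$ ends at $x$. In passing from that arc to the given one, $D$ jumps from $-\delta m/2$ to $\delta m/2$, and $A$ increases by an amount in $[0,b\delta]$.}

Indeed, $i=i(x,j)<j$ by the definition of an arc. Lemma \ref{l:barrier}(ii) shows that $(t_j,Z_j(x),\xi_j)$ is the initial state of the given arc. Hence $G_j=0$, and $2D_i=-\Lambda m$ by \eqref{eq:GD}. Now \eqref{eq:Dlow} forces $\Lambda=\delta$, and (a) follows from \eqref{eq:shift}.

\smallskip
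(b) \emph{Let $x\in\partial M$ with $Z_j(x)<1$, and assume that $A_i<-\delta$ for $i=i(x,j)$. Then}
\begin{equation}\label{eq:dich}
\textit{either}\quad G_j=0\ \textit{ and }\ A_j<0,\qquad\textit{or}\quad G_j>0\ \textit{ and }\ D_j>0 .
\end{equation}

If $i=j$, the first alternative holds. If $i<j$, then $A_{i+1}=A_i+\delta\beta^2<0$, so \eqref{eq:Dlow} applies. With \eqref{eq:GD}, it gives $D_j>0$ and $G_j\geq\Lambda m(\Lambda-\delta)\geq0$. Thus $G_j$ can vanish only if $j=i+1$, and in that case $A_j<0$.

\medskip
\noindent\emph{Step 3: no arc starts on the boundary.}
We claim that, if $N$ is large enough, the following holds for every $o\in\Gamma$ and every $j$:
\begin{itemize}
\item[$({\rm P}_j)$] no arc of index $j$ starts on $\partial M$, and every arc of index $j$ which ends on $\partial M$ arrives there with $A<-\delta$.
\end{itemize}
Assume $({\rm P}_i)$ for all $i<j$. Suppose that an arc $\sigma$ of index $j$ starts at $x\in\partial M$. Then $j\geq1$ and $i(x,j)<j$, so \eqref{eq:dich} holds. Lemma \ref{l:barrier}(ii) gives $\langle\xi_j,\dot\sigma(0)\rangle\geq Q_{t_j}(Z_j(x))^{1/2}$. Since $G_j\geq0$, this is possible only if $G_j=0$ and $\xi_j$ is a positive multiple of $\dot\sigma(0)$. But then $A_j<0$, so $\dot\sigma(0)$ points out of $M$. This proves the first half of $({\rm P}_j)$.

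Suppose next that an arc of index $j$ ends at $x\in\partial M$ with $A\geq-\delta$. It arrives from the interior, so $|A|\leq\delta$ at $x$. Follow this arc backwards. Whenever we reach the starting point of an arc within length $r$, that point lies in $\mathcal C$ and is interior, and (a) provides a preceding arc. As $d(o,x)\geq r$, we obtain a unit speed broken geodesic $\gamma\colon[-r,0]\to\mathcal C$ with $\gamma(0)=x$, along which $f$, $A$ and $D$ are defined piecewise.

Between two consecutive corners, $D$ drops by at least $\delta(1-b)$, by (a) and \eqref{eq:collar}. By \eqref{eq:along}, the integral of $f$ over such a piece is therefore at least $\delta/c$. So the number of corners in $(-\tau,0)$ is at most $1+\frac c\delta\int_{-\tau}^0f$, and the jumps of $A$ in this interval add up to at most
\begin{equation}\label{eq:jumps}
b\delta+bc\int_{-\tau}^0f\,{\rm d}s .
\end{equation}
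Between corners, $|A'|\leq C$. It follows first that $|A(-\tau)|\leq C(\delta+\tau)$. Moreover, $A'\leq C|A|-(bc+\eta)f$ by \eqref{eq:along} and \eqref{eq:collar}. Integrating this inequality and adding \eqref{eq:jumps}, we find
\[
A(0)-A(-\tau)\leq C\delta+C\tau^2-\eta f_0\tau .
\]
Hence there is $\tau_0\in(0,r]$, independent of $N$ and $o$, such that $A(-\tau)\geq\frac12\eta f_0\tau-C\delta$ for $0\leq\tau\leq\tau_0$. Since $V\geq0$ and $V(x)=0$,
\[
0\geq V(x)-V(\gamma(-\tau_0))=\int_{-\tau_0}^0\frac Af\,{\rm d}s\geq\frac{\eta f_0\tau_0^2}{4f_1}-\frac{C\delta\tau_0}{f_0}.
\]
This is false once $\delta$ is below a threshold which does not depend on $j$ or $o$. The claim is proved, and we fix such an $N$. Note that \eqref{eq:dich} now holds at every boundary point where $Z_j<1$.

\medskip
\noindent\emph{Step 4: the Laplacian of $Z_j$.}
We show that, at every interior point $x$ with $Z_j(x)<1$, the function $Z_j$ has an upper barrier $\psi$ such that
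\begin{equation}\label{eq:lap}
\Delta\psi+n(\kappa\psi+ct_j)\leq0\quad\text{at }x,\qquad\text{with strict inequality if }j\geq1 .
\end{equation}
Let $u=U_{t_j}\circ\psi$, and put $f=\sqrt{Q_{t_j}(\psi)}$ and $f'=-(\kappa\psi+ct_j)$ in accordance with \eqref{eq:ode}. At a point where $|\psi|<1$ and $|\nabla u|=1$, the chain rule gives
\begin{equation}\label{eq:chain}
\Delta\psi+n(\kappa\psi+ct_j)=f\,\Delta u-(n-1)f' .
\end{equation}
For $j=0$ and $x\neq o$, inequality \eqref{eq:lap} is thus the usual Laplacian comparison for $d(o,\cdot)$. A barrier is given by the construction of Lemma \ref{l:barrier}(iii) with $f(0)=0$. Near $o$, the function $Z_0=-1+\frac{\omega^2}2d(o,\cdot)^2+O\bigl(d(o,\cdot)^4\bigr)$ is smooth, and \eqref{eq:lap} is an equality at $o$.

Let $j\geq1$. If \eqref{eq:upper} is an equality at $x$, we add to a barrier for $Z_{j-1}$ the barrier of Lemma \ref{l:V}(i) multiplied by $\delta$. Otherwise an arc of index $j$ ends at $x$. By Step 3, its starting point $y$ is interior. As \eqref{eq:upper} is an equality at $y$, the strict inequality in \eqref{eq:lap} holds at $y$ by the case just treated. Lemma \ref{l:barrier}(ii), (iii) for $v_j$, together with \eqref{eq:ode} and \eqref{eq:chain}, carries it over to $x$.

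\medskip
\noindent\emph{Step 5: comparison of two poles.}
Write $Z^o$ for the function $Z_N$ with pole $o$. Let $B$ be the closed ball of radius $\pi/\omega$ about $p$, and consider the continuous function
\[
\theta(q)=\min_B\,(Z^p+Z^q),\qquad q\in\Gamma .
\]
By \eqref{eq:upper} and Lemma \ref{l:V}(i), $\theta(p)\leq2(-1+cV(p))<0$. Assume that $d(p,p')\geq\pi/\omega$. Then \eqref{eq:lower} and the triangle inequality give $\theta(p')\geq0$. So $\theta(q)=0$ for some $q\in\Gamma$. Outside $B$ we have $Z^p\geq1$. Therefore $Z^p+Z^q$ is nonnegative on $M$ and vanishes at some point $x$. Both functions exceed $-1$, so that
\[
z:=Z^p(x)=-Z^q(x)\in(-1,1).
\]

If $x$ is interior, we add the two barriers given by \eqref{eq:lap}. Since $t_N=0$, their sum has negative Laplacian at $x$, although it has a local minimum there. This is impossible.

If $x\in\partial M$, we use the barriers of Step 2 with $j=N$, and mark by $p$ and $q$ the quantities belonging to the two poles. Their sum has a local minimum at $x$. Hence $\xi^p$ and $\xi^q$ have opposite tangential parts, and
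\begin{equation}\label{eq:sumA}
A^p+A^q\geq0 .
\end{equation}
At $x$ we have $V=0$ and $\nabla V=\beta\nu$. Also $t_N=0$, and $Q_0$ is even. Consequently,
\[
D^p+D^q=-(A^p+A^q),\qquad G^p+\beta^{-2}(A^p)^2=G^q+\beta^{-2}(A^q)^2 .
\]
We go through the cases of \eqref{eq:dich}. If the first alternative holds for both poles, then $A^p+A^q<0$. If the second holds for both, the first identity gives the same conclusion. In the remaining case, say $G^p=0$, $A^p<0$ and $G^q>0$, the second identity gives $|A^q|<|A^p|$, and again $A^p+A^q<0$. Each case contradicts \eqref{eq:sumA}.

Thus $d(p,p')<\pi/\omega$, and \eqref{eq:main} follows. Being complete and bounded, $M$ is compact. The same applies to its universal cover, so $\pi_1(M)$ is finite.
\end{proof}

\section{Optimality of the estimate}\label{s:sharp}

The next result shows that neither the bound nor the threshold in Theorem \ref{t:main} can be improved independently of the dimension.

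\begin{Theorem}\label{t:sharp}
Let $\kappa\in\mathbb R$ and $0<\lambda\leq h$ with $\kappa+\lambda h\neq0$. For all large $n$, there is a complete connected manifold $(M^n,g)$ satisfying \eqref{eq:hyp} with the following property. If $\kappa+\lambda h>0$, then $\diam(M^n,g)\to\pi/\sqrt{\kappa+\lambda h}$ as $n\to\infty$. If $\kappa+\lambda h<0$, then $M^n$ is noncompact.
\end{Theorem}

\begin{proof}
Let $k=\lfloor\sqrt n\rfloor$, $l=n-1-k$ and $\gamma=l/k$, and put
\[
h_n=\frac{n-1}{l}\,h,\qquad q=\lambda h_n,\qquad s_1=\frac1{\gamma h_n},\qquad u(s)=\frac{\gamma qs^2}2,\qquad\varphi(s)=s\,{\rm e}^{-\gamma u(s)} .
\]
Let $(F^l,g_F)$ be a round sphere or a Euclidean space, with $\Ric^F=\varepsilon g_F$ for some $\varepsilon\geq0$ to be chosen. The doubly warped product
\[
g={\rm d}s^2+\varphi(s)^2g_{\mathbb S^k}+{\rm e}^{2u(s)}g_F,\qquad0\leq s\leq s_1,
\]
is a smooth complete metric on $M=\mathbb D^{k+1}\times F$, because $\varphi$ is odd with $\varphi'(0)=1$ and $u$ is even. With $y=\gamma^2qs^2\in[0,1]$, we have
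\[
0\leq u'=\gamma qs\leq\lambda,\qquad\frac{\varphi'}\varphi=\frac{1-y}s,\qquad\frac{\varphi''}\varphi=-\gamma^2q(3-y),\qquad k\frac{\varphi'}\varphi+lu'=\frac ks .
\]
The principal curvatures of the boundary are $\lambda$ along $F$ and $\gamma(h_n-\lambda)\geq\gamma(h_n-h)=h$ along $\mathbb S^k$. Their sum is $k/s_1=(n-1)h$. So $S\geq\lambda$ and $H=h$.

The Ricci tensor is diagonal. Note that $(1-\varphi'^2)/\varphi^2=\bigl({\rm e}^y-(1-y)^2\bigr)/s^2\geq\gamma^2q(3-y)$. Hence its eigenvalues along $\partial_s$, $\mathbb S^k$ and $F$ are, respectively,
\begin{gather*}
-k\frac{\varphi''}\varphi-l(u''+u'^2)\geq l(\gamma q-\lambda^2),\\
-\frac{\varphi''}\varphi+(k-1)\frac{1-\varphi'^2}{\varphi^2}-lu'\frac{\varphi'}\varphi\geq2l\gamma q,\\
\varepsilon\,{\rm e}^{-2u}-u''-u'\Bigl(k\frac{\varphi'}\varphi+lu'\Bigr)=\varepsilon\,{\rm e}^{-2u}-(\gamma+l)q .
\end{gather*}
Since $\gamma\to\infty$, the first two exceed $(n-1)\kappa$ for large $n$. Let $e_n=(n-1)\kappa+(\gamma+l)q$, so that $e_n/l\to\kappa+\lambda h$. As $0\leq2u\leq1/\gamma$, the third eigenvalue is at least $(n-1)\kappa$ provided that $\varepsilon\,{\rm e}^{-1/\gamma}\geq e_n$.

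If $\kappa+\lambda h<0$, we may therefore take $F=\mathbb R^l$. If $\kappa+\lambda h>0$, we take the sphere with $\varepsilon={\rm e}^{1/\gamma}e_n$. The projection $M\to F$ is $1$-Lipschitz, and so
\[
\diam(M,g)\geq\pi\sqrt{\frac{l-1}{{\rm e}^{1/\gamma}e_n}}\longrightarrow\frac{\pi}{\sqrt{\kappa+\lambda h}} .
\]
Theorem \ref{t:main} gives the opposite bound.
\end{proof}

\begin{Remarks}\quad
\begin{enumerate}\itemsep=0pt
\item For $h=\lambda$, the condition $\kappa+\lambda^2>0$ is sharp in each dimension. Indeed, a horoball of hyperbolic space is noncompact and satisfies \eqref{eq:hyp} with $\kappa=-1$ and $\lambda=h=1$.

\item For $h=\lambda$, the bound \eqref{eq:main} is also approached by Einstein manifolds with totally umbilical boundary. Let $n\geq4$ and
\[
r_1^2=\frac{n-3}{(n-1)(\kappa+\lambda^2)},\qquad W(r)=1-\kappa r^2-\frac2{n-1}\Bigl(\frac{r_1}r\Bigr)^{n-3}.
\]
The function $W/r^2$ has positive derivative on $(0,r_1)$ and a critical point at $r_1$, with value $\lambda^2$. Let $r_0$ be its zero in $(0,r_1)$. Consider the Riemannian Schwarzschild--Kottler metric
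\[
W^{-1}{\rm d}r^2+W{\rm d}\tau^2+r^2g_{\mathbb S^{n-2}},\qquad r_0\leq r\leq r_1,
\]
where $\tau$ has period $4\pi/W'(r_0)$. It is smooth on $\mathbb D^2\times\mathbb S^{n-2}$, with $\Ric=(n-1)\kappa$ and $S=\lambda\operatorname{Id}$. Its diameter is at least $\pi r_0$. From $(r_1/r_0)^{n-3}=\frac{n-1}2(1-\kappa r_0^2)$ we get
\[
\pi r_0\geq\frac{\pi}{\sqrt{\kappa+\lambda^2}}\Bigl(1-\frac{\log n+C(\kappa,\lambda)}n\Bigr).
\]
\end{enumerate}
\end{Remarks}

With nonnegative sectional curvature and $S\geq1$, the diameter is at most that of the unit ball \cite{GeLi}. We end by showing that this fails for the Ricci curvature in every dimension where the two conditions differ. We use a first-order conformal deformation of the ball, a method by which Sun, Wang and Wang \cite{SWW} disproved Escobar's conjecture on the first Steklov eigenvalue.

\begin{Theorem}\label{t:ball}
For every $n\geq3$, the closed $n$-ball carries a metric with $\Ric>0$, $S>1$ and diameter greater than $2$.
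\end{Theorem}

\begin{proof}
Let $\varrho$ be the distance to the $x_n$-axis in $\mathbb R^n$. Put $\psi=(\varrho^2+2^{-8})^{1/4}$ on $\mathbb R^n$ and $w=\frac16(1+x_n^2)$ on $\mathbb S^{n-1}$. For small $\tau>0$, let $M_\tau$ be the compact domain bounded by the radial graph of $1+\tau w$, with the metric ${\rm e}^{-2\tau\psi}g_0$, where $g_0$ is the Euclidean metric. Then
\begin{gather*}
\Ric=\tau\bigl((n-2)\nabla^2\psi+(\Delta\psi)g_0\bigr)+O(\tau^2),\\
S=\operatorname{Id}+\tau\bigl((\psi-\varrho\psi')\operatorname{Id}-(\nabla^2_{\mathbb S}w+w\operatorname{Id})\bigr)+O(\tau^2),
\end{gather*}
where primes are derivatives in $\varrho$. Let $a=\psi'/\varrho>0$. The eigenvalues of $\nabla^2\psi$ are $0$, $\psi''$, and $a$ with multiplicity $n-2$. Since $\psi''>-a/2$, we have $\Delta\psi>0$ and $(n-1)\psi''+(n-2)a>0$. So the coefficient of $\tau$ in $\Ric$ is positive definite. On the unit sphere, $\nabla^2_{\mathbb S}w+w\operatorname{Id}$ has eigenvalues $\varrho^2/2$ and $\varrho^2/6$, while $\psi-\varrho\psi'\geq\psi/2>\varrho^2/2$. By compactness, $\Ric>0$ and $S>1$ for small $\tau$.

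The points $\pm(1+\tau/3)e_n$ belong to $M_\tau$. A shortest path between them has Euclidean length $2+O(\tau)$. It therefore stays within distance $o(1)$ of the axis, on which $\psi=\frac14$. Its length is thus at least
\[
\Bigl(2+\frac{2\tau}3\Bigr)\Bigl(1-\frac\tau4+o(\tau)\Bigr)=2+\frac\tau6+o(\tau),
\]
which exceeds $2$ for small $\tau$.
\end{proof}

\end{document}
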